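# Optimal Distributed 2-Ruling Sets on Graphs of Low Arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we give a randomized CONGEST algorithm that with high probability computes a 2-ruling set of an $n$-vertex graph of arboricity $\alpha$ in $O(\log\log n/\log\log\log n+\alpha^{3/4+\varepsilon})$ rounds. The best previous bound was $O(\log\log n)$, for $\alpha=O(\log\log n)$, and nothing faster was known even on trees. Our bound matches the known LOCAL lower bound for arboricity up to $(\log\log n)^{4/3-\eta}$, for any fixed $\eta>0$. In particular, it settles the randomized complexity of the problem on trees and planar graphs.

## 1. Introduction

A *$\beta$-ruling set* of a graph $G$ is an independent set $S$ such that every vertex is within distance $\beta$ of $S$. A 1-ruling set is a maximal independent set (MIS).

We use the standard synchronous models. Vertices have distinct $O(\log n)$-bit identifiers and unrestricted local computation. They know $n$ and an integer upper bound $\alpha\ge1$ on the arboricity. Messages are unbounded in LOCAL and have $O(\log n)$ bits in CONGEST.

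### Previous results

- Baumecker, Maus and Uitto [BMU25] compute 2-ruling sets on trees in $O(\log\log n)$ rounds.
- Baumecker, Latypov, Maus and Uitto [BLMU26] obtain $O(\log\log n)$ CONGEST rounds for arboricity $O(\log\log n)$. This is the theorem we improve. For general $\alpha$ they obtain $\widetilde O(\log^{5/8}\alpha+\log^{5/3}\log n)$ LOCAL rounds.
- On general graphs of maximum degree $\Delta$, the best LOCAL bound is $O(\sqrt{\log\Delta})+\mathrm{poly}(\log\log n)$ [BKP14, Gha16].
- Balliu, Brandt, Kuhn and Olivetti [BBKO22] prove that, for every fixed $\beta$, a $\beta$-ruling set requires $\Omega(\log\log n/\log\log\log n)$ randomized LOCAL rounds, even on trees.

The case $\beta=1$ is much harder. MIS requires $\Omega(\sqrt{\log n/\log\log n})$ rounds on trees [BGKO22] and $\Omega(\log n/\log\log n)$ rounds on general graphs [KS26].

To our knowledge, the gap between $O(\log\log n)$ and the lower bound of [BBKO22] was open even for trees. We close it.

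### New results

**Theorem 1.** For every fixed $\varepsilon>0$, there is a randomized CONGEST algorithm that with high probability computes a 2-ruling set of any $n$-vertex graph of arboricity at most $\alpha$ in
$$O\!\left(\frac{\log\log n}{\log\log\log n}+\alpha^{3/4+\varepsilon}\right)$$
rounds.

**Corollary 2.** Fix $\beta\ge2$ and $0<\eta<1$. In both LOCAL and CONGEST, the randomized complexity of computing a $\beta$-ruling set on graphs of arboricity at most $(\log\log n)^{4/3-\eta}$ is
$$\Theta\!\left(\frac{\log\log n}{\log\log\log n}\right).$$
The same holds on every subclass that contains all trees.

Compared with the main theorem of [BLMU26], the running time becomes optimal and the range of arboricity grows polynomially, in the same model.

### Overview

The earlier algorithms reduce the maximum degree from $\Delta$ to $\Delta^{1-\Omega(1)}$ in $O(1)$ rounds and repeat this $\Theta(\log\log n)$ times. We use wider degree scales $[R,R^t)$ with $t\approx\sqrt{\log\log n}$. There are only $O(\log\log n/\log\log\log n)$ such scales. We spend $O(t)$ rounds on each, so we must process them simultaneously.

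This is possible because each scale can announce in advance a very sparse random set that contains all the vertices it will insist on selecting. The lower scales set aside the neighbors of this set and start without waiting (Section 3).

The vertices set aside form stars. The star centers use short algebraic fingerprints to find an orientation of polylogarithmic out-degree (Section 4). A second pass over the scales uses this orientation to make the maximum degree polylogarithmic (Section 5). We finish by shattering and a deterministic coloring (Section 6).

Apart from Luby's algorithm and Chernoff bounds, the only results used without proof in Theorem 1 are three deterministic routines stated in Section 6.

## 2. Preliminaries

We assume that $n$ is sufficiently large in terms of $\varepsilon$, and put
$$\lambda=\lceil\log n\rceil^2,\qquad \mu=\log\log n,\qquad \tau=\mu/\log\mu,\qquad t=\lceil\sqrt\mu\,\rceil .$$
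If $\alpha>\lambda$, the $O(\log n)$-round MIS algorithm of [Lub86, ABI86] proves Theorem 1. So we assume $\alpha\le\lambda$.

A probability is *negligible* if it is $e^{-\Omega(\lambda)}$. A union of polynomially many negligible events is negligible. Unless a failure probability is given, guarantees of randomized procedures hold except with negligible probability.

The degree scales are given by
$$R_1=\lambda^8,\qquad R_{i+1}=R_i^{\,t}.$$
Let $\ell$ be minimal with $R_{\ell+1}\ge n$. Then $\ell=O(\mu/\log t)=O(\tau)$. Also $t=O(\tau)$.

**Sparsity.** We write $N_F(\cdot)$ and $N_F[\cdot]$ for open and closed neighborhoods in a graph $F$. Call a graph *$a$-sparse* if every subgraph with $j$ vertices has at most $aj$ edges. Every nonempty subgraph of such a graph has a vertex of degree at most $2a$. Hence the graph has an orientation of out-degree at most $2a$ and a proper $(2a+1)$-coloring.

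The input $G$ is $\alpha$-sparse. If $F\subseteq G$ and every vertex of a set $A$ has degree at least $b$ in $F$, then $N_F[A]$ spans at least $|A|b/2$ edges. Therefore
$$|N_F[A]|\ge \frac{|A|\,b}{2\alpha}.\tag{1}$$

**Live vertices.** The algorithm grows an independent set $S$, initially empty. A vertex is *covered* if it is within distance 2 of $S$ in $G$, and *live* otherwise. The *live graph* is the subgraph induced by the live vertices. Liveness can be updated in two rounds. Covered vertices continue to take part in communication.

**Merging.** Let $J_1,\dots,J_m$ be independent sets of live vertices. To *merge* them, go through the sets in order and add to $S$ every vertex of the current set that has no neighbor in $S$. This takes $O(m)$ rounds and keeps $S$ independent. Afterwards $J_1\subseteq S$ and $J_j\subseteq N_G[S]$ for all $j$. So merging covers every vertex within distance 2 of $J_1$, and every vertex within distance 1 of any $J_j$.

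**Trials.** A *$p$-trial* on a graph $F$ is a step in the style of Luby's algorithm. Each vertex is marked independently with probability $p$. The *winners* are the marked vertices with no marked neighbor of smaller identifier. They form an independent set.

**Lemma 3.** Let $F$ have maximum degree at most $d$, where $d\ge1$, and let $p\le 1/(8d)$. For every $Y\subseteq V(F)$, a $p$-trial has no winner in $Y$ with probability at most $2e^{-p|Y|/2}$.

*Proof.* Call a vertex *free* if it has no marked neighbor of smaller identifier. Put $w_z=|N_F(z)\cap Y|$, so that $w_z\le d$ and $\sum_z w_z\le d|Y|$. At most $\Sigma=\sum_{z\text{ marked}}w_z$ vertices of $Y$ are not free. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\, e^{\Sigma/d}\le\prod_z(1+2pw_z/d)\le e^{2p|Y|}.$$
By Markov's inequality, $\Pr[\Sigma\ge|Y|/2]\le e^{2p|Y|-|Y|/(2d)}\le e^{-2p|Y|}$.

Now expose the marks in order of identifier. Whether a vertex is free is known before its own mark is exposed. So the probability that $Y$ has at least $|Y|/2$ free vertices, all of them unmarked, is at most $(1-p)^{|Y|/2}$. Adding the two bounds proves the lemma. ∎

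The next lemma is a variant of the degree drop of [BLMU26].

**Lemma 4.** Let $\kappa\ge1$, and let $F$ be an induced subgraph of the live graph with maximum degree at most $\alpha\kappa$. In $O(1)$ rounds we can extend $S$ so that every vertex of degree more than $\alpha\kappa^{3/4}$ in $F$ is covered or *fails*. The event that $v$ fails has probability at most $2\exp(-\kappa^{1/4}/64)$, and depends only on random choices within distance 3 of $v$ in $F$.

*Proof.* Put $b=\alpha\kappa^{1/2}$. Let $I$ be the winners of a $1/(8\alpha\kappa)$-trial on $F$. Let $J$ be the winners of a $1/(8b)$-trial on the subgraph induced by the vertices of degree at most $b$. Merge $I,J$.

A vertex $v$ of degree more than $\alpha\kappa^{3/4}$ fails if, in $F$, it is neither within distance 2 of $I$ nor within distance 1 of $J$. This event has the stated locality.

If at least half of the neighbors of $v$ have degree at most $b$, apply Lemma 3 to them in the second trial. There $p|Y|\ge\kappa^{1/4}/16$. Otherwise, (1) gives at least $\alpha\kappa^{5/4}/4$ vertices within distance 2 of $v$. Apply Lemma 3 to them in the first trial, where $p|Y|\ge\kappa^{1/4}/32$. ∎

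**Corollary 5.** If the live graph has maximum degree at most $\Delta$, then in $O(j)$ rounds we can reduce its maximum degree to at most $\lambda^5\Delta^{(3/4)^j}$.

*Proof.* Apply Lemma 4 to the live graph with $\kappa_s=\lambda^4\Delta^{(3/4)^s}$, for $s=0,\dots,j-1$. We have $\kappa_s^{3/4}\le\kappa_{s+1}$, and all failure probabilities are negligible. ∎

## 3. Processing all scales at once

The following lemma handles one scale. It only computes sets and does not change $S$. Its main feature is that $I$ lies in a set $Z$ of density about $R^{-2}$ that is known from the start.

**Lemma 6.** Let $R\ge\lambda^8$, and let $F$ be an induced subgraph of $G$ with maximum degree less than $R^t$. Without communication, the vertices can draw a set $Z\subseteq V(F)$ that contains each vertex independently with probability at most $2\lambda^5/R^2$. In $O(t)$ further rounds they can compute independent sets $I\subseteq Z$ and $J\subseteq V(F)$ such that every vertex of degree at least $R$ in $F$ is within distance 2 of $I$ or within distance 1 of $J$. If neighbors know each other's identifiers, the messages have $O(1)$ bits.

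*Proof.* Put
$$m=2t,\qquad d_s=\frac{R^{1+(m-s)/2}}{\lambda^2}\quad(0\le s\le m),\qquad p_s=\frac{\lambda^3}{R\,d_s}\quad(1\le s\le m).$$
Then $d_0\ge R^t$ and $p_sd_{s-1}=\lambda^3/\sqrt R\le1/8$. Also $\sum_s p_s\le2p_m=2\lambda^5/R^2$.

Each vertex joins a set $M_s$ with probability $p_s$, independently over all vertices and all $s$. Let $Z=\bigcup_s M_s$.

Start with $X_0=V(F)$. For $s=1,\dots,m$:

1. Let $T_s$ be the set of vertices of degree more than $d_s$ in $F[X_{s-1}]$.
2. Let $I_s$ be the winners of the trial on $F[X_{s-1}]$ whose marked set is $M_s\cap X_{s-1}$.
3. Put $X_s=X_{s-1}\setminus(T_s\cup N_F[I_s])$.

Each $F[X_s]$ has maximum degree at most $d_s$. The set $I=\bigcup_s I_s$ lies in $Z$, and it is independent by step 3. Let $J$ be the winners of a fresh $1/(8d_m)$-trial on $F[X_m]$.

Fix a vertex $v$ of degree at least $R$ in $F$. Each of the following implications fails with negligible probability.

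*(a) If $|N_F(v)\cap T_s|\ge R/\lambda$, then $v$ is within distance 2 of $I_s$.* Condition on $M_1,\dots,M_{s-1}$, which determine $X_{s-1}$ and $T_s$. Let $Y$ be the closed neighborhood of $N_F(v)\cap T_s$ in $F[X_{s-1}]$. All of $Y$ is within distance 2 of $v$, whether or not $v\in X_{s-1}$. By (1),
$$p_s|Y|\ge \frac{\lambda^3}{Rd_s}\cdot\frac R\lambda\cdot\frac{d_s}{2\alpha}\ge\frac\lambda2 .$$
Now apply Lemma 3.

*(b) If $|N_F(v)\cap X_m|\ge R/\lambda$, then $v$ has a neighbor in $J$.* This is Lemma 3 with $p|Y|\ge\lambda/8$.

If $v$ has a neighbor in $N_F[I]$, we are done. Otherwise every neighbor of $v$ lies in one of $T_1,\dots,T_m,X_m$. Since $m+1\le\lambda$, either (a) or (b) applies. ∎

**Proposition 7.** In $O(\tau)$ rounds we can extend $S$, orient the remaining live graph, and give every live vertex $y$ a *center* $c(y)\in N_G[y]$, so that the out-neighbors of each live vertex have at most $2\lambda^8$ distinct centers. All centers were live at the start of the procedure.

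*Proof.* Let $V_\ell$ be the set of live vertices. For $i=\ell,\dots,1$, do the following in $O(1)$ rounds. Let $F_i=G[V_i]$, and let $B_i$ be its set of vertices of degree at least $R_i$. Draw the set $Z_i$ of Lemma 6 for $F_i$ and $R_i$, and put
$$W_i=N_{F_i}[Z_i]\setminus B_i,\qquad V_{i-1}=V_i\setminus(B_i\cup W_i).$$
Finally put $W_0=V_0$. The graph $G[V_i]$ has maximum degree less than $R_{i+1}$, and it depends only on the draws for indices larger than $i$. So Lemma 6 applies at every scale.

Now run the $O(t)$-round computations of Lemma 6 for all $i$ simultaneously, obtaining sets $I^{(i)}$ and $J^{(i)}$. Each edge carries $O(\ell)=O(\log n)$ bits per round.

The union $I^*=\bigcup_i I^{(i)}$ is independent, because $I^{(i)}\subseteq Z_i$ and $V_{i-1}$ is disjoint from $N_{F_i}[Z_i]$. Merge $I^*,J^{(1)},\dots,J^{(\ell)}$, in this order. This covers every $B_i$. The total time is $O(\ell+t)=O(\tau)$.

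Every remaining live vertex $y$ lies in exactly one $W_i$, and we call $i$ its *level*. If $i\ge1$, choose $c(y)\in Z_i\cap N_{F_i}[y]$. If $i=0$, put $c(y)=y$. Orient each edge of the live graph toward the higher level, breaking ties by identifier.

Fix $i\ge1$ and $x\in V_i\setminus B_i$. The centers of the level-$i$ neighbors of $x$ lie in $Z_i\cap\Gamma$, where
$$\Gamma=\bigcup_{y\in N_{F_i}(x)\setminus B_i}N_{F_i}[y].$$
The set $\Gamma$ has at most $R_i^2$ elements and is determined before $Z_i$ is drawn. So $\mathbb E|Z_i\cap\Gamma|\le2\lambda^5$, and a Chernoff bound gives $|Z_i\cap\Gamma|\le\lambda^6$.

A vertex with an out-neighbor of level $i\ge1$ has level at most $i$, so it lies in $V_i\setminus B_i$. A vertex with an out-neighbor of level 0 lies in $V_0$, where it has fewer than $R_1=\lambda^8$ neighbors. So the out-neighbors of any live vertex have at most $\ell\lambda^6+\lambda^8\le2\lambda^8$ centers. ∎

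## 4. From centers to small out-degree

**Proposition 8.** Suppose that before Proposition 7 was applied, the live graph had maximum degree at most $\Delta$, for a known integer $\Delta\ge\lambda$. Given the output of Proposition 7, we can deterministically orient the live graph with out-degree at most $\lambda^{10}$ in $O(1+\alpha\log\Delta/\log n)$ rounds.

In LOCAL this is easy. Each center $z$ collects the edges $x\to y$ with $c(y)=z$ and reorients them with out-degree $O(\alpha)$. In CONGEST, the center instead reconstructs the relevant edges from fingerprints. We use the set-reconciliation fingerprints of [MTZ03]. The idea of reconstructing sparse graphs from algebraic sketches appears in [BMN+11]. Here one endpoint of an edge may not be adjacent to the center, so we nest two fingerprints.

For a positive integer $K$, fix a prime $\pi\in(2K,4K]$. For $A\subseteq[K]=\{1,\dots,K\}$, define the polynomial $f_A(\xi)=\prod_{a\in A}(\xi+a)$ over $\mathbb F_\pi$.

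**Fact 9.** If $|A\triangle A'|\le k$, and $f_A$ and $f_{A'}$ agree at $k+1$ points of $[K]$, then $A=A'$.

*Proof.* No factor vanishes on $[K]$, so we may cancel the common factors. Then $f_{A\setminus A'}$ and $f_{A'\setminus A}$ have degree at most $k$ and agree at $k+1$ points, so they are equal. Their sets of roots are disjoint, so both sets are empty. ∎

*Proof of Proposition 8.* Put $k=4\alpha$. All centers act in parallel, and we describe one center $z$. Its *members* are the live vertices $y$ with $c(y)=z$. There are at most $\Delta+1$ of them.

For a live vertex $x$, let $A_x$ be the set of members that are out-neighbors of $x$. Call $x$ *heavy* if $|A_x|>2k$. Let $H_z$ be the bipartite graph with the heavy vertices on the left, the members on the right, and each heavy $x$ joined to $A_x$. A vertex may have a copy on both sides. Distinct edges of $H_z$ come from distinct edges of $G$, so $H_z$ is $\alpha$-sparse.

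**Short names.** The center numbers its members consecutively from 1. Each member $y$ sends to each in-neighbor $x$ the identifier of $z$, together with the pair consisting of the number of $y$ and the position of $x$ among the in-neighbors of $y$. The name of $x$ with respect to $z$ is the smallest pair it receives from a member of $z$. Distinct vertices get distinct names. We can thus identify each side of $H_z$ with a subset of $[K]$, where $K=(\Delta+1)^2$.

**Messages.** Each heavy $x$ sends its name and the value $f_{A_x}(y)$ to each $y\in A_x$. A member $y$ then holds the set
$$\Pi(y)=\{(x,f_{A_x}(y)) : x\text{ heavy},\ y\in A_x\},$$
which we encode as a subset of $[K\pi]$. Using the fingerprint for this larger universe, $y$ sends $f_{\Pi(y)}(1),\dots,f_{\Pi(y)}(2k+1)$ to $z$. This message has $O(\alpha\log\Delta)$ bits.

**The messages determine $H_z$.** Call a family $(A_x)_{x\in[K]}$ of sets of members *admissible* if its incidence graph is $\alpha$-sparse and each set is empty or has more than $2k$ elements. The graph $H_z$ gives an admissible family, with the empty set for every name that does not belong to a heavy vertex.

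Suppose that two admissible families $(A_x)$ and $(A'_x)$ produce the same messages to $z$, and that $X^*=\{x:A_x\ne A'_x\}$ is nonempty. The union of their incidence graphs is $2\alpha$-sparse. In this union, let $Y^*$ be the set of members with more than $k$ neighbors in $X^*$. The subgraph induced by $X^*\cup Y^*$ has a vertex of degree at most $4\alpha=k$, and this vertex is not in $Y^*$. So some $x\in X^*$ satisfies
$$|(A_x\cup A_x')\cap Y^*|\le k .$$

For a member $y\notin Y^*$ we have $|\Pi(y)\triangle\Pi'(y)|\le2k$, and hence $\Pi(y)=\Pi'(y)$ by Fact 9. So every $y\in(A_x\cup A'_x)\setminus Y^*$ lies in $A_x\cap A'_x$ and satisfies $f_{A_x}(y)=f_{A'_x}(y)$.

It follows that $|A_x\triangle A'_x|\le k$. Since $|A_x\cup A'_x|\ge2k+1$, it also follows that $f_{A_x}$ and $f_{A'_x}$ agree at $k+1$ points. Fact 9 gives $A_x=A'_x$, a contradiction. Thus $z$ can recover $H_z$ by searching over the admissible families.

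**Reorientation.** The center orients $H_z$ with out-degree at most $2\alpha$ and sends each member the names of its out-neighbors in $H_z$. The members reverse these edges. All other edges keep their direction.

Each vertex gains at most $2\alpha$ outgoing edges. For each of the at most $2\lambda^8$ centers of its old out-neighbors, it keeps at most $2k=8\alpha$ outgoing edges, whether or not it is heavy for that center. So its out-degree is at most $16\alpha\lambda^8+2\alpha\le\lambda^{10}$.

Each vertex is a member of at most one center, so each edge carries $O(\log n+\alpha\log\Delta)$ bits in total. ∎

## 5. From small out-degree to small degree

**Proposition 10.** Given an orientation of the live graph with out-degree at most $P=\lambda^{10}$, in $O(\tau)$ rounds we can extend $S$ so that the live graph has maximum degree at most $\lambda^6$.

*Proof.* There are four steps. The first follows the pattern of the sparsification in [KP12, BKP14].

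**Step 1: a pass over the scales.** Put $r=20t$, and let $V_\ell$ now denote the current set of live vertices. For $i=\ell,\dots,2$, let $F_i=G[V_i]$, with the given orientation, and perform $r$ independent experiments on $F_i$.

In each experiment, every vertex is marked independently with probability $p=R_i^{-1/2}$. A vertex *wins* the experiment if it is marked and none of its out-neighbors is marked. A vertex is *stuck* if it has a marked out-neighbor in all $r$ experiments. Let $Q_i$ be the set of stuck vertices. Each $u\in Q_i$ chooses one marked out-neighbor from each experiment. These form a nonempty set $e(u)$ of size at most $r$.

Obtain $V_{i-1}$ from $V_i$ by deleting $Q_i$, all winners, and all neighbors of winners. Each scale takes $O(1)$ rounds, since $r$ bits fit in one message.

We claim the following.

- **(A)** $G[V_{i-1}]$ has maximum degree less than $R_i$.
- **(B)** For every $w\in V_i$, some set of at most $\lambda^2$ vertices meets $e(u)$ for every $u\in Q_i$ within distance 4 of $w$ in $F_i$.

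Condition on the earlier scales and write $R=R_i$. By induction, $F_i$ has maximum degree less than $R^t$. Since $i\ge2$, we have $R\ge\lambda^{8t}\ge P^4$.

For (A), fix $v\in V_i$ and partition $N_{F_i}(v)$ into at most $3\alpha$ independent sets. Suppose $v$ lies in $V_{i-1}$ and has at least $R$ neighbors there. Then some part $Y$ contains at least $R/(3\alpha)$ non-stuck vertices and no winner. To bound the probability of this for a fixed $Y$, condition on all marks outside $Y$. As $Y$ is independent, this determines which of its vertices are stuck. Each of the others wins some experiment with probability at least $p$, independently. So the probability is at most $\exp(-\sqrt R/(3\alpha))$, which is negligible.

For (B), note that the ball of radius 4 around $w$ has at most $R^{4t}$ vertices. Suppose it contains $\lambda$ stuck vertices with pairwise disjoint sets $e(u)$. Their choices give $r\lambda$ distinct marked pairs (vertex, experiment). By a union bound over these vertices and their choices, this has probability at most
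$$\big(R^{4t}P^rp^r\big)^\lambda\le\big(R^{4t-r/4}\big)^\lambda=R^{-t\lambda}.$$
Otherwise, take a maximal family of pairwise disjoint sets $e(u)$ with $u$ in the ball. Its union has at most $r\lambda\le\lambda^2$ elements and meets all such sets. This proves (B).

For each $j\in[r]$, the winners of the $j$-th experiments of all scales together form an independent set, because later scales exclude the neighbors of earlier winners. Merge these $r$ sets and put $Q_1=V_1$. All live vertices now lie in the disjoint sets $Q_1,\dots,Q_\ell$.

**Step 2: new centers.** We treat all $i\ge2$ in parallel, so fix one such $i$. Call a nonempty set $\sigma\subseteq V_i$ *forced* if the following holds:

> Every set of at most $\lambda^2$ vertices that meets all the sets $e(u)\supseteq\sigma$, with $u\in Q_i$, also meets $\sigma$.

Each $e(u)$ is itself forced. Every $u\in Q_i$ selects a new center $c(u)$ from a forced set $\sigma(u)\subseteq e(u)$ of minimum size.

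This takes $O(r)$ rounds, as follows. The vertex $u$ sends $i$ and $e(u)$ to every $z\in e(u)$. A vertex $z$ then knows all sets $e(u')$ that contain it, so it can decide which sets containing $z$ are forced. It tells $u$ the minimum size of a forced set $\sigma$ with $z\in\sigma\subseteq e(u)$. Finally $u$ picks a vertex with the smallest answer.

Put $\Lambda=r(\lambda^2+1)^r=\lambda^{O(t)}$. We claim:

- **(C)** For every $w\in V_i$, the vertices of $Q_i$ within distance 2 of $w$ in $F_i$ have at most $\Lambda$ distinct centers.

The proof is a branching argument of the kind used for the sunflower lemma [ER60]. For every nonempty $\sigma'$ that is not forced, fix a witness $T(\sigma')$. This is a set of at most $\lambda^2$ vertices that is disjoint from $\sigma'$ and meets every $e(u')\supseteq\sigma'$. Let $T(\emptyset)$ be the set given by (B) for $w$.

Let $u\in Q_i$ be within distance 2 of $w$, and let $\sigma'\subsetneq\sigma(u)$. By the minimality of $\sigma(u)$, the set $T(\sigma')$ is defined. It meets every $e(u')\supseteq\sigma(u)$. For $\sigma'\ne\emptyset$ this is immediate. For $\sigma'=\emptyset$ it holds because such a vertex $u'$ shares a neighbor with $u$, and so is within distance 4 of $w$.

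Since $\sigma(u)$ is forced, $T(\sigma')$ therefore contains an element of $\sigma(u)\setminus\sigma'$. Hence $\sigma(u)$ can be built from $\emptyset$ in at most $r$ steps, each of which adds to the current set $\sigma'$ one element of $T(\sigma')$. At most $(\lambda^2+1)^r$ sets can be built in this way, and each has at most $r$ elements. This proves (C).

**Step 3: covering large stars.** Put $m=\alpha\Lambda\lambda$. Process $i=2,\dots,\ell$ one after another, each in $O(1)$ rounds, as follows.

Every vertex $z$ that is the center of at least $m$ live vertices of $Q_i$ nominates exactly $m$ of them. Let $C$ be the graph induced by all nominees. Run a $1/(32\alpha\Lambda)$-trial on the subgraph of $C$ induced by its vertices of degree at most $4\alpha\Lambda$, and add the winners to $S$.

The nominees of $z$ and their neighbors in $C$ are within distance 2 of $z$ in $F_i$. By (C) there are at most $\Lambda m$ of them, so they span at most $\alpha\Lambda m$ edges. Thus at least $m/2$ nominees of $z$ have degree at most $4\alpha\Lambda$ in $C$. By Lemma 3, with $p|Y|\ge\lambda/64$, one of them wins. This winner is adjacent to $z$, so it covers every vertex with center $z$.

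Afterwards, every vertex is the center of fewer than $m$ live vertices of $Q_i$. By (C), the live part of $Q_i$ induces a graph of maximum degree at most $\Lambda m$.

**Step 4: combining the scales.** Put $d=\max\{\Lambda m,R_2\}=\lambda^{O(t)}$. For every $i\ge1$, the live part of $Q_i$ now induces a graph of maximum degree at most $d$. Run a $1/(8d)$-trial on each of these $\ell$ graphs, and merge the $\ell$ sets of winners.

By Lemma 3, this covers every vertex with at least $d\lambda$ live neighbors in a single $Q_i$. So the live graph now has maximum degree at most $\ell d\lambda=\lambda^{O(t)}$. Corollary 5, with $j=O(\log t)$, reduces it to $\lambda^6$.

The four steps take $O(\ell+r)=O(\tau)$ rounds. ∎

## 6. Graphs of polylogarithmic degree

We use three published deterministic CONGEST routines. In the first two, the graph has maximum degree at most $D$.

- **(T1)** A proper $O(D^2)$-coloring can be computed in $O(\log^*n)$ rounds [Lin92].
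- **(T2)** Given a proper $D^4$-coloring, in $O(\sqrt D)$ rounds one can partition the vertices into $O(\sqrt D)$ classes and orient the edges inside each class with out-degree at most $\sqrt D$ ([BEG18]; [Mau21, Corollary 1.2(4)]).
- **(T3)** Given a proper $C$-coloring of any graph, a 2-ruling set can be computed in $O(\sqrt C)$ rounds ([SEW13]; [Mau21, Lemma 3.2]).

The next lemma combines the layering of Barenboim and Elkin [BE10] with Barenboim's polynomial coloring technique [Bar16]. It uses subquadratically many colors while spending only $O(1)$ rounds per layer.

**Lemma 11.** Let $q$ be at least a sufficiently large constant, and let $F$ be a subgraph of $G$ whose components have at most $N$ vertices each. A proper coloring of $F$ with $O((\alpha q)^{3/2})$ colors can be computed deterministically in $O(\log_qN+\sqrt{\alpha q}+\log^*n)$ CONGEST rounds.

*Proof.* Put $D=\lceil\sqrt{\alpha q}\,\rceil^2$. Repeatedly remove all vertices with at most $D$ remaining neighbors. By sparsity, at most a $2/q$ fraction of the remaining vertices of each component survives a step. We obtain $O(1+\log_qN)$ layers, and each vertex has at most $D$ neighbors in its own and later layers.

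Apply (T1) and (T2) inside all layers in parallel. Fix a prime $\pi\in[6\sqrt D,12\sqrt D]$. Map the $O(D^2)$ colors of (T1) injectively to polynomials over $\mathbb F_\pi$ of degree at most 5 with zero constant term. There are $\pi^5$ such polynomials, which is enough. Let $g_v$ be the polynomial of $v$.

Process the layers from last to first. Each vertex $v$ of the current layer chooses a point of $\mathbb F_\pi^2$ in two steps.

1. The $\pi$ curves $\{(\xi,g_v(\xi)+s):\xi\in\mathbb F_\pi\}$, for $s\in\mathbb F_\pi$, partition $\mathbb F_\pi^2$. The vertex $v$ selects and announces one that contains at most $D/\pi$ points chosen by its neighbors in later layers.
2. It chooses a point on this curve that avoids those points, and also avoids the curves of its out-neighbors under (T2).

For such an out-neighbor $u$, the polynomial $g_u-g_v$ is nonconstant, so the two curves share at most 5 points. At most $D/\pi+5\sqrt D<\pi$ points are excluded, so the choice is possible.

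The color of $v$ is its class under (T2) together with its point. Adjacent vertices in different layers have different points. Adjacent vertices in the same layer have different classes or different points. The number of colors is $O(\sqrt D\,\pi^2)=O(D^{3/2})$. ∎

**Proposition 12.** If the live graph has maximum degree at most $\lambda^6$, then $S$ can be extended to a 2-ruling set of $G$ in $O(\tau+\alpha^{3/4+\varepsilon})$ rounds.

*Proof.* Put
$$\delta=\min\{\varepsilon/2,\,1/10\},\qquad q=(\alpha\mu)^\delta,\qquad \kappa_s=\lambda^{6(3/4)^s}.$$
Let $h$ be minimal with $\kappa_h\le q$. Then $h=O(\log\mu)$.

Let $X_0$ be the set of live vertices. For $s=0,\dots,h-1$, apply Lemma 4 to $G[X_s]$ with parameter $\kappa_s$. Let $E_s$ be the set of failed vertices, and let $X_{s+1}$ consist of the vertices of $X_s\setminus E_s$ that are still live. By induction, $G[X_s]$ has maximum degree at most $\alpha\kappa_s$. Finally put $E_h=X_h$. The disjoint sets $E_0,\dots,E_h$ contain all live vertices.

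**For $s<h$, the components of $G[E_s]$ have size $\lambda^{O(1)}$.** This is the shattering argument of [Bec91, BEPS16], applied to a single constant-radius step. Condition on the earlier steps, and put $F=G[X_s]$ and $d=\lceil\alpha\kappa_s\rceil$. Since $\kappa_s>q$, we have $\kappa_s\ge\mu^\delta$ and $d\le2\kappa_s^{1+1/\delta}$. So for large $n$, each vertex fails with probability at most
$$2\exp(-\kappa_s^{1/4}/64)\le d^{-10}.$$
Failures of vertices at pairwise distance at least 7 in $F$ are mutually independent.

Suppose a component of $G[E_s]$ has at least $\lambda d^7$ vertices. A ball of radius 6 in $F$ has at most $d^7$ vertices. Since the component is connected, we can greedily pick $\lambda$ of its vertices so that each one after the first has distance exactly 7 in $F$ from the set of earlier picks.

The picked vertices span a tree in the graph that joins vertices at distance 7 in $F$. That graph has maximum degree at most $d^7$, so there are at most $n(4d^7)^\lambda$ possible sets of picks. Each consists entirely of failed vertices with probability at most $d^{-10\lambda}$. The total probability is negligible.

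**Finishing.** Apply Lemma 11 to $G[E_0],\dots,G[E_h]$ in parallel, with disjoint palettes. For $s<h$, the number of layers is $O(\log\lambda/\log q)=O(\tau)$. The graph $G[E_h]$ has maximum degree at most $\alpha q$, so it forms a single layer regardless of its component sizes.

This takes $O(\tau+\sqrt{\alpha q})$ rounds and properly colors the live graph with $O((\alpha q)^{3/2}\log\mu)$ colors. By (T3), we obtain a 2-ruling set of the live graph in
$$O\big((\alpha q)^{3/4}\sqrt{\log\mu}\big)=O\big(\alpha^{3/4}(\alpha\mu)^\delta\big)$$
further rounds. Adding it to $S$ gives a 2-ruling set of $G$.

If $\alpha\le\mu$, the last bound is $O(\mu^{19/20})=O(\tau)$. Otherwise it is $O(\alpha^{3/4+\varepsilon})$. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.* Recall that $\alpha\le\lambda$. The algorithm has five stages.

1. Apply Corollary 5 with $j=\lceil\log_{4/3}\alpha\rceil$. After $O(1+\log\alpha)$ rounds, the live graph has maximum degree at most $\Delta=\lceil\lambda^5n^{1/\alpha}\rceil$. This stage serves only to make the names in stage 3 short.
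2. Apply Proposition 7, in $O(\tau)$ rounds.
3. Apply Proposition 8. Since $\alpha^{1/4}\mu\le\lambda^{1/4}\mu=o(\log n)$, the number of rounds is
$$O\!\left(1+\frac{\alpha\log\Delta}{\log n}\right)=O\!\left(1+\frac{\alpha\mu}{\log n}\right)=O(\alpha^{3/4}).$$
4. Apply Proposition 10, in $O(\tau)$ rounds.
5. Apply Proposition 12, in $O(\tau+\alpha^{3/4+\varepsilon})$ rounds.

Every stage follows a schedule determined by $n$, $\alpha$ and $\varepsilon$, and uses $O(\log n)$-bit messages. Except with negligible probability, the final set $S$ is a 2-ruling set of $G$. ∎

*Proof of Corollary 2.* Apply Theorem 1 with $\alpha=\lceil\mu^{4/3-\eta}\rceil$, choosing $\varepsilon$ so that $(4/3-\eta)(3/4+\varepsilon)<1$. The running time is $O(\tau)$, and the vertices need not know the actual arboricity. A 2-ruling set is a $\beta$-ruling set for every $\beta\ge2$. The matching lower bound is that of [BBKO22], which holds on trees in LOCAL, and therefore also in CONGEST. ∎
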